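\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main result}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity and chaos for steady Whitham waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study all bounded and continuous travelling waves of the gravity Whitham equation, with no assumption on their size, sign, speed or shape. No such wave exceeds half of its speed, and all of them obey the Benjamin--Lighthill inequalities for the flow force, with equality precisely for solitary waves. It follows that subcritical solitary waves do not exist. Any wave that vanishes at one end is positive, symmetric and monotone on either side of a single, possibly cusped, crest. This rigidity can fail at arbitrarily small positive flow force. For an interval of speeds we construct waves whose crests follow any prescribed sequence of two heights, among them periodic waves without an axis of symmetry. The main tool is a maximum principle for Stieltjes strings that approximate the Whitham kernel.
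\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent This paper concerns the set of all continuous travelling waves of the Whitham equation
\[
\zeta_t+(L\zeta+\zeta^2)_x=0,\qquad Lf=K\ast f,\qquad \widehat K(\xi)=m(\xi)=\sqrt{\frac{\tanh\xi}{\xi}},
\]
a model for the surface elevation $\zeta$ of gravity waves on water of finite depth. The profile $\varphi$ of a wave of speed $\mu$ satisfies, after an integration and a change of frame,
\begin{equation}\label{W}
-\mu\varphi+L\varphi+\varphi^2=0 .
\end{equation}
By a \emph{solution} we mean a bounded continuous function that satisfies \eqref{W} pointwise, with any $\mu\in\R$. The constant solutions are $0$ and $\mu-1$. A nonconstant solution is called a \emph{steady wave}, and it is \emph{solitary} if it tends to zero at $\pm\infty$. The Galilean transformation
\begin{equation}\label{gal}
(\varphi,\mu)\mapsto(\varphi+1-\mu,\,2-\mu)
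\end{equation}
maps solutions to solutions and preserves $\frac\mu2-\varphi$. One can thus arrange that $\mu\ge1$, at the price of exchanging the two constants.

The existence theory for \eqref{W} is well developed. Small periodic and solitary waves were found in \cite{EK} and \cite{EGW}. Ehrnstr\"om and Wahl\'en \cite{EW} continued the periodic ones to a cusped wave of height $\frac\mu2$, whose shape is studied further in \cite{EGV,EMV,Lien}. Truong, Wahl\'en and Wheeler \cite{TWW} did the same for solitary waves. Ehrnstr\"om, Nik and Walker \cite{ENW} then obtained a full family of solitary waves as limits of periodic ones. All these waves are bell-shaped and lie below $\frac\mu2$, and it is remarked in \cite{ENW} that no others are known.

Whether others exist has been decided only under hypotheses that already restrict the wave. Solitary waves were shown in \cite{BEP} to be bell-shaped if they are supercritical, meaning that $\mu>1$, and if $\sup\varphi<\frac\mu2$. For the role of the second hypothesis see the comments after \cite[Proposition 2.1]{TWW}, and for related symmetry results see \cite{Arn,BP}. Supercriticality, in turn, is known for waves of elevation \cite{ENW,TWW}. This leaves open sign-changing solitary waves with $\mu<1$, as well as waves higher than the so-called highest ones. For the Euler equations, the absence of subcritical solitary waves was conjectured by Craig and Sternberg \cite{CS} and proved three decades later by Kozlov, Lokharu and Wheeler \cite{KLW}. It is closely tied to the conjecture of Benjamin and Lighthill \cite{BL}, proved in sharp form by Lokharu \cite{Lok}, that the flow force of a steady wave lies between those of the two uniform flows.

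We settle these questions for the Whitham equation. The \emph{flow force} is here the quantity
\begin{equation}\label{Sintro}
S=\int_0^\infty\!\!\int_0^\infty|K'(y+z)|\,\varphi(x+y)\varphi(x-z)\,\rd y\,\rd z-\frac\mu2\varphi(x)^2+\frac23\varphi(x)^3,
\end{equation}
which turns out not to depend on $x$. It equals $0$ and $\frac16(\mu-1)^3$ for the two constant solutions. The following statement collects Proposition~\ref{prop:height}, Theorems~\ref{thm:BL} and~\ref{thm:sol}, Corollary~\ref{cor:sub} and Theorem~\ref{thm:chaos}.

\begin{theorem*}
Let $\varphi$ be any steady wave, with speed $\mu\in\R$.
\begin{itemize}
\item[(i)] One has $\varphi\le\frac\mu2$ everywhere.
\item[(ii)] If $\mu\ge1$, then $1<\mu<2$ and
\[
0\le S<\tfrac16(\mu-1)^3,
\]
with $S=0$ if and only if $\varphi$ is solitary.
\item[(iii)] If $\varphi$ tends to zero at $+\infty$ or at $-\infty$, then $1<\mu<2$, and a translate of $\varphi$ is positive, even, strictly decreasing on $(0,\infty)$ and exponentially decaying. There are thus no subcritical solitary waves, no solitary waves of depression or with several crests, and no continuous bores.
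\end{itemize}
On the other hand, there is an open interval of speeds $\mu\in(1,2)$ for which every sufficiently small $S>0$ is the flow force of smooth periodic waves without an axis of symmetry, and of uncountably many smooth nonperiodic waves, no two of which are translates of each other.
\end{theorem*}

The heart of the matter is the strict upper bound in (ii). From \cite{KLW} we take the idea that partial flow forces satisfy a maximum principle, and from \cite{Lok} that of comparing a wave with a whole family of uniform states. Those proofs take place in the fluid domain and make use of its bed, and in \cite{KLW} also of a discrete transversal spectrum. Equation \eqref{W} has none of these. We replace $K$ by a finite sum of exponentials, which is the response of a string with finitely many beads; see \cite{KM} for the general connection between strings and nonlocal operators. A discrete maximum principle holds for such a string. As the number of beads grows it controls only wider and wider averages of $\varphi$, but the error of the approximation decays fast enough to compensate. No asymptotic information about the wave is needed.

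The waves in the last statement are obtained by gluing two solitary waves of equal speed. This follows a scenario proposed for water waves by Baesens and MacKay \cite{BM}, after the computations of asymmetric waves by Zufiria \cite{Zuf}. For the Whitham equation, asymmetric waves were previously known in the presence of surface tension \cite{MS}, where they come from a resonance that is absent here.

Sections~\ref{sec:prel} and~\ref{sec:prop} contain the facts about $L$ and the a priori properties of solutions that we need. Parts (ii) and (iii) are proved in Section~\ref{sec:char}, and the construction is carried out in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:prel}

\noindent We write $C_b$ for the bounded continuous functions on $\R$, and $C^\alpha$ for the bounded and uniformly H\"older continuous ones. The space $C_b^\infty$ consists of the smooth functions that are bounded together with each derivative. The notation $A\asymp B$ means $A\lesssim B\lesssim A$. The next lemma is from \cite{EW}; see also \cite[Section 2]{ENW}.

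\begin{lemma}\label{lem:K}
The kernel $K$ is even, positive, completely monotone on $(0,\infty)$, and has unit integral. The difference $K(x)-(2\pi|x|)^{-1/2}$ is smooth on $\R$. For $|x|\geq\frac12$, the kernel and each of its derivatives are $O(e^{-s_0|x|})$ for every $s_0<\frac\pi2$. The operator $L$ is bounded from $L^\infty$ to $C^{1/2}$ and gains half a derivative in the H\"older--Zygmund scale.
\end{lemma}

\noindent In particular $|K^{(n)}(x)|\lesssim|x|^{-n-1/2}$ for all $x\neq0$. By Bernstein's theorem and the exponential decay, there is a probability measure $\rho$ on $[\frac\pi2,\infty)$ such that
\begin{equation}\label{rho}
K(x)=\int\frac s2e^{-s|x|}\,\rd\rho(s),\qquad m(\xi)=\int\frac{s^2}{s^2+\xi^2}\,\rd\rho(s).
\end{equation}
Since $\int(1-e^{-s/t})\,\rd\rho(s)=\int_{-1/t}^{1/t}K\,\rd x$, it satisfies
\begin{equation}\label{tail}
\rho([t,\infty))\lesssim t^{-1/2},\qquad t>0.
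\end{equation}

The inverse of $L$ also has a convex kernel. We need this fact only at extremal points.

\begin{lemma}\label{lem:inv}
There is an even positive function $J$, decreasing and convex on $(0,\infty)$, with the following property. If $f\in C_b$ and $w=Lf$ has a local maximum at $x$, then
\[
f(x)\ge w(x)+\int_\R\big(w(x)-w(y)\big)J(x-y)\,\rd y .
\]
At a local minimum the opposite inequality holds.
\end{lemma}

\begin{proof}
By \eqref{rho}, $m$ is a Stieltjes function of $\xi^2$. Its reciprocal is therefore a complete Bernstein function of $\xi^2$ \cite[Theorems 6.2 and 7.3]{SSV}. As $m(0)=1$ and $1/m(\xi)=o(\xi^2)$ at infinity, this means that
\[
\frac1{m(\xi)}=1+\int_0^\infty\frac{\xi^2}{\xi^2+t}\,\rd\nu(t)=1+\int_\R(1-\cos\xi y)J(y)\,\rd y ,
\]
where $\nu\ge0$, $\int(1+t)^{-1}\rd\nu<\infty$ and $J(y)=\frac12\int\sqrt t\,e^{-\sqrt t|y|}\,\rd\nu(t)$. Note that $\min(1,y^2)J(y)$ is integrable. Hence
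\begin{equation}\label{inv}
f(x)=w(x)+\frac12\int_\R\big(2w(x)-w(x+y)-w(x-y)\big)J(y)\,\rd y
\end{equation}
for Schwartz functions $f$. Cut-off and dominated convergence extend this to $f\in C_b^\infty$.

Now let $f\in C_b$, and suppose that $w\le w(x)$ on $[x-2\delta,x+2\delta]$. Let $f_n$ be mollifications of $f$, put $w_n=Lf_n$, and let $x_n$ maximise $w_n(y)-(y-x)^2$ on this interval. Then $x_n\to x$. For large $n$ and $|y|\le\delta$ we get $2w_n(x_n)-w_n(x_n+y)-w_n(x_n-y)\ge-2y^2$. Applying \eqref{inv} to $f_n$ at $x_n$ and letting $n\to\infty$ gives
\[
f(x)\ge w(x)-\int_{|y|<\delta}y^2J(y)\,\rd y+\int_{|y|>\delta}\big(w(x)-w(x+y)\big)J(y)\,\rd y .
\]
Let $\delta\to0$ and use monotone convergence. For a minimum, replace $f$ by $-f$.
\end{proof}

For $f\in C_b$ we introduce the one-sided averages
\[
a_s(x)=\int_0^\infty se^{-sy}f(x+y)\,\rd y,\qquad b_s(x)=\int_0^\infty se^{-sy}f(x-y)\,\rd y,
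\]
and the quadratic expression
\[
Q[f](x)=\int a_s(x)b_s(x)\,\rd\rho(s).
\]
Then $Lf=\frac12\int(a_s+b_s)\,\rd\rho$, so that
\begin{equation}\label{shift}
Q[f-c]=Q[f]-2cLf+c^2,\qquad c\in\R .
\end{equation}
From $a_s'=s(a_s-f)$ and $b_s'=s(f-b_s)$ we obtain
\begin{equation}\label{ab}
(a_sb_s)'=sf\,(a_s-b_s)=f\,(a_s+b_s)'.
\end{equation}
Both $Lf(x)$ and $Q[f](x)$ are continuous under bounded pointwise convergence of $f$.

\begin{lemma}\label{lem:Q}
If $f\in C^{3/8}$, then
\[
Q[f](y)-Q[f](x)=2f(x)\big(Lf(y)-Lf(x)\big)+O(|y-x|^{5/4}).
\]
In particular, $Q[f]'=2f\,(Lf)'$ for $f\in C_b^\infty$.
\end{lemma}

\begin{proof}
By \eqref{shift} we may assume that $f(x)=0$. Let $h=|y-x|$. Between $x$ and $y$ we have $|f|\lesssim h^{3/8}$ and $|a_s|+|b_s|\lesssim h^{3/8}+s^{-3/8}$. The increment of $a_sb_s$ is therefore $O(h^{3/4})$ if $sh\ge1$. By \eqref{ab} it is $O(h^{3/4}(sh)^{5/8})$ if $sh\le1$. Finally, $\int\min(1,(sh)^{5/8})\,\rd\rho\lesssim h^{1/2}$ by \eqref{tail}.
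\end{proof}

\section{Properties of solutions}\label{sec:prop}

\noindent In this section we bound the height of a general steady wave, show that its flow force is constant, and examine its troughs and cusps. From now on
\[
d=\mu-1,\qquad u=\frac\mu2-\varphi ,
\]
so that \eqref{W} reads
\begin{equation}\label{u}
u^2=\frac{\mu^2}4-L\varphi .
\end{equation}
If $u$ is continuous and $u^2\in C^{2\alpha}$, $\alpha<\frac12$, then $u\in C^\alpha$. By \eqref{u}, every solution therefore lies in $C^{1/4}$, and then $L\varphi\in C^{3/4}$ and $\varphi\in C^{3/8}$. The bounds depend only on $\|\varphi\|_\infty$. Any bounded sequence of solutions with bounded speeds thus has a subsequence that converges locally uniformly to a solution. If $\inf u>0$, iteration of \eqref{u} gives $\varphi\in C_b^\infty$.

\begin{proposition}\label{prop:height}
Every steady wave satisfies $\varphi\le\frac\mu2$. If $\mu\ge1$, then also $\mu<2$, $\varphi>0$ and $\inf\varphi\le d\le\sup\varphi$.
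\end{proposition}

\begin{proof}
Suppose that $\{\varphi>\frac\mu2\}$ has a component $I$, and let
\[
M=\sup_I\varphi>\frac\mu2,\qquad T(x)=\int_{\R\setminus I}u(y)^2J(x-y)\,\rd y .
\]
By \eqref{u}, $L\varphi$ has a global maximum at any finite endpoint of $I$. Lemma~\ref{lem:inv} gives $\frac{\mu^2}4+T\le\frac\mu2$ there. If $I$ is bounded, $T$ is convex on $\overline I$. If $I$ is a half-line, $T$ does not increase as one moves away from the endpoint. Hence
\begin{equation}\label{T}
\frac{\mu^2}4\le\frac{\mu^2}4+T\le\frac\mu2\quad\text{on }I,\qquad\text{provided that }I\ne\R .
\end{equation}
If $\varphi(x_0)=M$ at some $x_0\in I$, then $L\varphi$ attains its minimum over $I$ at $x_0$, and Lemma~\ref{lem:inv} gives
\[
M\le L\varphi(x_0)+\int_\R\big(u(y)^2-u(x_0)^2\big)J(x_0-y)\,\rd y\le\frac{\mu^2}4+T(x_0).
\]
This contradicts \eqref{T} unless $I=\R$.

So either $I=\R$, or $I$ is a half-line on which $M$ is approached at infinity. In both cases a limit of translates of $\varphi$ is a solution $\tilde\varphi$ with $\frac\mu2\le\tilde\varphi\le M=\tilde\varphi(0)$. Then $L\tilde\varphi$ has a global minimum at $0$, and Lemma~\ref{lem:inv} yields $M\le L\tilde\varphi(0)=\mu M-M^2$. For a half-line we get $M\le\frac{\mu^2}4\le\frac\mu2$, which is false. For $I=\R$ we get $M\le\inf L\varphi$, whereas $L\varphi<M$ because $\varphi\le M$ is nonconstant. Thus $\varphi\le\frac\mu2$.

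Now let $\mu\ge1$. As in \cite[Lemma 4.1]{EW}, evaluating \eqref{W} along a minimising sequence gives $\inf\varphi\,(d-\inf\varphi)\ge0$, so that $0\le\inf\varphi\le d$. Then $L\varphi>0$, and hence $\varphi>0$. A maximising sequence similarly gives $\sup\varphi\ge d$, whence $d\le\frac\mu2$ and $\mu\le2$. If $\mu=2$, then $u^2=Lu>0$. The minimum $t>0$ of $u$ over any interval of unit length satisfies $t^2\ge K(1)t$, so $\inf u>0$. Since $(\inf u)^2\ge\inf u$, it follows that $u\ge1$, contrary to $\varphi>0$.
\end{proof}

For $f\in C_b$ and $c\in\R$ define
\[
S[f]=\frac12Q[f]-\frac\mu2f^2+\frac23f^3,\qquad V(c)=\frac d2c^2-\frac13c^3 .
\]
By \eqref{rho}, $S[\varphi]$ is the expression in \eqref{Sintro}. It is a relative of the Hamiltonian identity in \cite{CSM}. The following proof needs no information about the set of cusps.

\begin{proposition}\label{prop:S}
For a steady wave, $S[\varphi]$ is a constant $S$, and for every $c\in\R$,
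\begin{equation}\label{key}
Q[\varphi-c]=2\big(S-V(c)\big)+(\varphi-c)^2\Big(\mu-\frac43\varphi-\frac23c\Big).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:Q} and \eqref{W} give
\[
S[\varphi](y)-S[\varphi](x)=\int_{\varphi(x)}^{\varphi(y)}(\varphi(x)-t)(\mu-2t)\,\rd t+O(|y-x|^{5/4}).
\]
Here $\mu-2t\ge0$ by Proposition~\ref{prop:height}. The integral is thus bounded in modulus by $|\varphi(y)-\varphi(x)|\,|L\varphi(y)-L\varphi(x)|\lesssim|y-x|^{9/8}$. So $S[\varphi]$ has derivative zero everywhere. To get \eqref{key}, insert $Q[\varphi]=2S+\mu\varphi^2-\frac43\varphi^3$ and $L\varphi=\mu\varphi-\varphi^2$ in \eqref{shift}.
\end{proof}

A low and wide trough forces the flow force to be positive. We state this in a form that also applies to approximate solutions.

\begin{lemma}\label{lem:trough}
Let $1<\mu<2$, $\theta=1-\frac d{48}$ and $R=\log\frac{48}d$. Suppose that $0\le f\in C_b$ satisfies \eqref{W} at the point $x$, that $f(x)\le d$, and that $f\ge\theta f(x)$ on $[x-R,x+R]$. Then
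\[
S[f](x)\ge\frac d{12}f(x)^2 .
\]
\end{lemma}

\begin{proof}
Put $t=f(x)$ and $\tau=\theta(1-e^{-R})\ge1-\frac d{24}$. For $s\ge1$ we have $a_s(x),b_s(x)\ge\tau t$, so $Q[f-\tau t](x)\ge0$. By \eqref{shift} this gives $Q[f](x)\ge2\tau t^2(\mu-t)-t^2$. Therefore
\[
S[f](x)\ge t^2\Big(\frac d2-\frac t3-(1-\tau)(\mu-t)\Big)\ge t^2\Big(\frac d6-\frac d{12}\Big).\qedhere
\]
\end{proof}

The last lemma uses second differences as in \cite{EW,EMV}, but assumes no monotonicity. For even monotone waves the exact constant is known from \cite{EMV}; a rough one is enough here.

\begin{lemma}\label{lem:cusp}
If a steady wave has $u(0)=0$, then $u(x)\lesssim|x|^{1/2}$ on $\R$. If it is also even, then $\limsup_{x\to0}u(x)|x|^{-1/2}\le6/\sqrt{2\pi}$.
\end{lemma}

\begin{proof}
Let $x>0$ and $\Delta_x(y)=K(y+x)+K(y-x)-2K(y)$. By \eqref{u},
\begin{equation}\label{second}
u(x)^2+u(-x)^2=\int_\R\Delta_x(y)u(y)\,\rd y .
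\end{equation}
We have $\int_{|y|<2x}|\Delta_x|\,\rd y\lesssim x^{1/2}$, and $|\Delta_x(y)|\lesssim x^2|y|^{-5/2}$ for $|y|\ge2x$. Let $M_\varepsilon=\sup_y u(y)(|y|+\varepsilon)^{-1/2}$, which is finite. The right-hand side of \eqref{second} is at most $CM_\varepsilon(x+\varepsilon)$, with $C$ independent of $x$ and $\varepsilon$. Hence $M_\varepsilon^2\le CM_\varepsilon$, and the first claim follows as $\varepsilon\to0$.

For even $u$, call the upper limit $\kappa$. Divide \eqref{second} by $2x$, substitute $y=x\tau$, and let $x\to0$. The pointwise bounds on $K$ and $K''$ justify Fatou's lemma, and we get
\[
\kappa^2\le\frac\kappa{\sqrt{2\pi}}\int_0^\infty\Big(|\tau-1|^{-1/2}+(\tau+1)^{-1/2}-2\tau^{-1/2}\Big)_+\tau^{1/2}\,\rd\tau .
\]
The bracket is at most $|\tau-1|^{-1/2}$ for $\tau<2$, and at most $\frac34(\tau-1)^{-5/2}$ for $\tau>2$. So the integral is at most $2+2\sqrt2+\frac34\sqrt2<6$.
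\end{proof}

\section{The characterisation of solitary waves}\label{sec:char}

\noindent We begin with the maximum principle for finite strings. It is a statement about arbitrary functions and does not involve \eqref{W}. The functions $\Phi_j$ in the proof are discrete counterparts of the flow force flux function of \cite{KLW}.

\begin{lemma}\label{lem:string}
Let $\tilde\rho$ be a probability measure consisting of $N$ distinct atoms $s_1,\dots,s_N>0$. Define $\tilde L$ and $\tilde Q$ as $L$ and $Q$, with $\tilde\rho$ in place of $\rho$. Let $\Gamma$ be the convolution of the $N$ probability densities $\frac{s_j}2e^{-s_j|x|}$. If $f$ is bounded and uniformly continuous and $\Gamma\ast f$ has a zero, then $\inf\tilde Q[f]\le0$.
\end{lemma}

\begin{proof}
By the classical theorem of Stieltjes \cite[Supplement II]{GK}, there are numbers $p_j,q_j>0$ such that
\[
\int\frac{s^2\,\rd\tilde\rho(s)}{s^2+z}=\cfrac1{q_Nz+\cfrac1{p_N+\dotsb+\cfrac1{q_1z+\cfrac1{p_1}}}}\;.
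\]
This fraction equals $A_N/B_{N+1}$, where the polynomials $A_j$ and $B_j$ are given by
\[
A_0=0,\quad B_1=1,\qquad A_j=A_{j-1}+p_jB_j,\quad B_{j+1}=B_j+q_jzA_j .
\]
For $j\geq1$ both $A_j$ and $B_j$ have degree $j-1$. As $B_{N+1}(0)=1$, a comparison of poles shows that $B_{N+1}(z)=\prod_j(1+z/s_j^2)$, that is, $B_{N+1}(\xi^2)=1/\widehat\Gamma(\xi)$.

Set $U_j=A_j(-\partial_x^2)\Gamma\ast f$ and $T_j=B_j(-\partial_x^2)\Gamma\ast f$. For $j\le N$ these are $C^2$-functions, and $T_j$ and $U_j'$ are convolutions of $f$ with bounded, exponentially decaying kernels. We have $T_1=\Gamma\ast f$, $T_{N+1}=f$, $U_0=0$, $U_N=\tilde Lf$, and
\begin{equation}\label{string}
U_j-U_{j-1}=p_jT_j,\qquad q_jU_j''=T_j-T_{j+1},\qquad 1\le j\le N .
\end{equation}
Define $\Phi_0=0$ and
\[
\Phi_j=\sum_{i=1}^j\big(p_iT_i^2-q_i(U_i')^2\big).
\]
By \eqref{string}, the derivative of the $i$th term is $2U_i'T_{i+1}-2U_{i-1}'T_i$. Hence
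\begin{equation}\label{flux}
\Phi_j'=2U_j'T_{j+1}.
\end{equation}
In particular $\Phi_N'=2f(\tilde Lf)'=\tilde Q[f]'$, by \eqref{ab}. It follows that $\Phi_N=\tilde Q[f]$ if $f$ has compact support, and then for all $f$ by dominated convergence.

Suppose that $\inf\Phi_N>0$, and let $\gamma=\min_{1\le j\le N}\inf\Phi_j$. Since $\Phi_1\le0$ at a zero of $T_1$, we have $\gamma\le0=\Phi_0$. After replacing $f$ by a locally uniform limit of its translates, we may assume that $\gamma$ is attained at $x=0$. Let $j\ge1$ be the largest index with $\Phi_j(0)=\gamma$. Then $j<N$, and we argue at $x=0$ as follows. From $\Phi_{j+1}>\Phi_j$ we get $T_{j+1}\ne0$. From $\Phi_j'=0$ and \eqref{flux} we then get $U_j'=0$. From $\Phi_j\le\Phi_{j-1}$ it follows that $T_j=0$. But now \eqref{flux} and \eqref{string} give
\[
\Phi_j''=2U_j''T_{j+1}=-\frac2{q_j}T_{j+1}^2<0,
\]
which is impossible at a minimum.
\end{proof}

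The next lemma balances the accuracy of $\tilde Q$ against the width of $\Gamma$.

\begin{lemma}\label{lem:quad}
For every integer $n\ge1$ there is a measure $\tilde\rho$ as in Lemma~\ref{lem:string} such that $\Gamma$ has variance at most $4n$ and
\[
\|\tilde Q[f]-Q[f]\|_\infty\le Cn^{-2}\|f\|_\infty^2,\qquad f\in C_b,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Choose $k_n$ with $\rho([e^{k_n/n},\infty))\le n^{-2}$, and move the mass of this half-line to its endpoint. This changes $Q[f]$ by at most $2n^{-2}\|f\|_\infty^2$. For $0\le k<k_n$, move the mass of $I_k=[e^{k/n},e^{(k+1)/n})$, if there is any, to its barycentre. Differentiation under the integral sign gives $|\partial_s^2(a_sb_s)|\lesssim s^{-2}\|f\|_\infty^2$, and $|I_k|\le2e^{k/n}/n$. Taylor's formula about the barycentre shows that the error from $I_k$ is $O(n^{-2}\rho(I_k)\|f\|_\infty^2)$. Finally, the variance of $\Gamma$ is $2\sum_js_j^{-2}\le2\sum_{k\ge0}e^{-2k/n}\le4n$.
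\end{proof}

We can now prove the Benjamin--Lighthill inequalities.

\begin{theorem}\label{thm:BL}
Every steady wave with $\mu\ge1$ satisfies
\[
0\le V(\inf\varphi)\le S<\frac{d^3}6 .
\]
In particular $\mu>1$, and $S=0$ implies $\inf\varphi=0$.
\end{theorem}

\begin{proof}
For $c=\inf\varphi\in[0,d]$ we have $Q[\varphi-c]\ge0$. Evaluating \eqref{key} along a minimising sequence gives $S\ge V(c)$, and $V$ is positive on $(0,d]$.

Suppose that $S\ge d^3/6=V(d)$. For any $c\in[0,\frac\mu2]$ the last term in \eqref{key} is nonnegative, because $\varphi\le\frac\mu2$. Hence, on all of $\R$,
\begin{equation}\label{lower}
Q[\varphi-c]\ge2\big(V(d)-V(c)\big)=\frac13(c-d)^2(2c+d)\ge\frac13|c-d|^3 .
\end{equation}
Take $\tilde\rho$ from Lemma~\ref{lem:quad}, fix $x_0\in\R$, and choose $c=(\Gamma\ast\varphi)(x_0)\in[0,\frac\mu2]$. Then $\Gamma\ast(\varphi-c)$ has a zero, so $\inf\tilde Q[\varphi-c]\le0$ by Lemma~\ref{lem:string}. Lemma~\ref{lem:quad} and \eqref{lower} now give $|c-d|^3\lesssim n^{-2}$. As $x_0$ was arbitrary, the function $\phi=\varphi-d$ satisfies
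\[
\|\Gamma\ast\phi\|_\infty\lesssim n^{-2/3}.
\]
By \eqref{gal} we have $\phi^2=(2-\mu)\phi-L\phi$. Convolutions commute, so also $\|\Gamma\ast\phi^2\|_\infty\lesssim n^{-2/3}$. By Chebyshev's inequality, $\Gamma$ has mass at least $\frac34$ in $[-4\sqrt n,4\sqrt n]$. Thus, for every $r>0$,
\[
\frac34\int_{-r}^r\phi^2\,\rd x\le\int_{|x|\le r+4\sqrt n}\Gamma\ast\phi^2\,\rd x\lesssim(r+\sqrt n)\,n^{-2/3}.
\]
Letting $n\to\infty$ gives $\phi\equiv0$, although $\varphi$ is nonconstant.
\end{proof}

\noindent The constant $\frac16$ is sharp, as the Galilean transforms of the small periodic waves in \cite{EK} show. We turn to equality in the lower bound. The moving plane argument of \cite{BEP} has to be modified, since decay is at first available at one end only, and since the plane may stop at a cusp.

\begin{theorem}\label{thm:sol}
Let $\varphi$ be a steady wave with $\mu\ge1$ and $S=0$. After a translation, $\varphi$ is even and strictly decreasing on $(0,\infty)$, and
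\begin{equation}\label{decay}
\varphi(x)\asymp e^{-\eta|x|},\qquad\text{where }\eta\in(0,\tfrac\pi2)\text{ solves }\frac{\tan\eta}\eta=\mu^2 .
\end{equation}
\end{theorem}

\begin{proof}
We know that $1<\mu<2$, $0<\varphi\le\frac\mu2$ and $\inf\varphi=0$.\smallskip

\noindent\textbf{Step 1. Decay at one end.} Pick $x_0$ with $\varphi(x_0)\le d$. Since $S=0$, Lemma~\ref{lem:trough} yields inductively points $x_k$ with $|x_{k+1}-x_k|\le R$ and $\varphi(x_{k+1})<\theta\varphi(x_k)$. As $\varphi$ is positive and continuous, $|x_k|\to\infty$. The steps are bounded, so after a reflection we may assume that $x_k\to-\infty$. Any limit of the translates $\varphi(x_k+\cdot)$ is a nonnegative solution with a zero, and hence vanishes identically. The intervals $[x_k-R,x_k+R]$ cover a left half-line, so $\varphi(x)\to0$ as $x\to-\infty$.\smallskip

\noindent\textbf{Step 2. Moving planes.} For $\lambda\in\R$ and $x,y>0$ put
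\begin{gather*}
v_\lambda(x)=\varphi(\lambda+x)-\varphi(\lambda-x),\qquad c_\lambda(x)=u(\lambda+x)+u(\lambda-x),\\
k(x,y)=K(x-y)-K(x+y).
\end{gather*}
Then $0<k(x,y)<K(x-y)$ for $x\neq y$, and \eqref{W} gives
\begin{equation}\label{mp}
c_\lambda(x)v_\lambda(x)=\int_0^\infty k(x,y)v_\lambda(y)\,\rd y .
\end{equation}
So a nonnegative $v_\lambda$ is either positive or identically zero. Let $\Omega_\lambda=\{x>0\colon v_\lambda(x)<0\}$. If this set is nonempty, then by Step 1 the function $v_\lambda$ attains a negative minimum at some point $y_\lambda$. Evaluating \eqref{mp} there gives
\begin{equation}\label{narrow}
\mu-2\varphi(\lambda-y_\lambda)\le c_\lambda(y_\lambda)\le\int_{\Omega_\lambda}K(y_\lambda-y)\,\rd y\le1 .
\end{equation}
Thus $\varphi(\lambda-y_\lambda)\ge\frac d2$, so $\lambda-y_\lambda$ is bounded from below, independently of $\lambda$. In particular $\Omega_\lambda$ is empty for all sufficiently negative $\lambda$. It is not empty for every $\lambda$. Otherwise $\varphi$ would increase to the constant solution $d$, and $S$ would equal $d^3/6$. After a translation we may therefore assume that $\inf\{\lambda\colon\Omega_\lambda\ne\emptyset\}=0$. By continuity $v_0\ge0$.

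Suppose that $v_0>0$. Take $\lambda_n\searrow0$ with $\Omega_{\lambda_n}\ne\emptyset$. The points $y_{\lambda_n}$ are bounded, and they tend to $0$ since $v_0>0$. The indicator functions of $\Omega_{\lambda_n}$ tend to zero pointwise. So the integral in \eqref{narrow} tends to zero, and $\varphi(0)=\frac\mu2$. Lemma~\ref{lem:cusp} now gives $v_0(x)\le c_0(x)\lesssim x^{1/2}$. By convexity, $k(x,y)\ge2x|K'(x+y)|\gtrsim xy^{-3/2}$ for $0<x<y\le2$. Hence
\begin{equation}\label{hopf}
c_0(x)v_0(x)\gtrsim x\int_x^2y^{-3/2}v_0(y)\,\rd y,\qquad0<x\le1 .
\end{equation}
The part $y\ge1$ of the integral shows that $v_0(x)\gtrsim x^{1/2}$ on $(0,1]$. Inserting this back into \eqref{hopf} yields $x\gtrsim x\log\frac1x$, which is false for small $x$.

So $v_0\equiv0$, and $\varphi$ is even. For $\lambda<0$ we cannot have $v_\lambda\equiv0$, since a function with two axes of symmetry is periodic. Thus $v_\lambda>0$ for all $\lambda<0$, and $\varphi$ is strictly increasing on $(-\infty,0)$.\smallskip

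\noindent\textbf{Step 3. The rate of decay.} The rate is known from \cite{Arn}, but a short proof is now at hand. By Lemma~\ref{lem:trough} and Step 2,
\begin{equation}\label{geom}
\varphi(x+R)<\theta\varphi(x)\qquad\text{whenever }x\ge0\text{ and }\varphi(x)\le d .
\end{equation}
So $\varphi$ decays at some exponential rate. Write $e_\gamma(x)=e^{-\gamma|x|}$. For $0<\gamma<\frac\pi2$, a computation from \eqref{rho} gives
\[
(\mu-L)e_\gamma=\Big(\mu-\sqrt{\tfrac{\tan\gamma}\gamma}\Big)e_\gamma+g_\gamma,\qquad g_\gamma=\int\frac{s\gamma}{s^2-\gamma^2}\,e_s\,\rd\rho(s)\asymp g_\eta .
\]
The operator $G=(\mu-L)^{-1}=\sum_{j\ge0}\mu^{-j-1}L^j$ on $C_b$ preserves order, and $Gg_\eta=e_\eta$. It follows that
\begin{equation}\label{G}
Ge_\gamma\lesssim e_{\min(\gamma,\eta)},\qquad\gamma\ne\eta .
\end{equation}
As $\varphi=G\varphi^2$, finitely many applications of \eqref{G} give $\varphi\lesssim e_\eta$. Conversely,
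\[
L\varphi^2(x)\gtrsim\int_{|x|}^{|x|+1}K(y)\,\rd y\gtrsim\int e_s(x)\,\rd\rho(s)\gtrsim g_\eta(x),
\]
so that $\varphi\ge\mu^{-1}GL\varphi^2\gtrsim e_\eta$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $\varphi$ be a steady wave with speed $\mu\in\R$ that tends to zero at $+\infty$ or at $-\infty$. Then $1<\mu<2$, $S=0$, and the conclusions of Theorem~\ref{thm:sol} hold.
\end{corollary}

\begin{proof}
If $\mu<1$, then \eqref{gal} produces a steady wave of speed $\tilde\mu>1$ that tends to $\tilde\mu-1$ at one end. Its flow force, evaluated at that end, is $\frac16(\tilde\mu-1)^3$. This contradicts Theorem~\ref{thm:BL}. Hence $\mu\ge1$, and evaluation at the end where $\varphi$ vanishes gives $S=0$.
\end{proof}

\noindent A limit of a solution at either end is a constant solution, which can be moved to zero by \eqref{gal}. So the corollary describes every steady wave that has such a limit.

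\section{The construction of asymmetric and nonperiodic waves}\label{sec:con}

\noindent We now show that nothing like Theorem~\ref{thm:sol} holds for small $S>0$ in general. The building blocks are two solitary waves of the same speed. As in Plotnikov's work on water waves \cite{Plo}, they exist because the Morse index is unbounded near the highest wave. The monotonicity formula in Step 1 below is modelled on that of Frank, Lenzmann and Silvestre \cite{FLS}.

\begin{lemma}\label{lem:two}
There is a nonempty open interval $\mathcal I\subset(1,2)$ such that each $\mu\in\mathcal I$ is the speed of two even solitary waves with $\varphi_1(0)<\varphi_2(0)<\frac\mu2$, and such that the kernel of $\mu-2\varphi_i-L$ in $C_b$ is spanned by $\varphi_i'$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $X$ be the Banach algebra of even, continuous, square integrable functions that vanish at infinity, with norm $\|\cdot\|_\infty+\|\cdot\|_2$. Let $\mathcal W\subset X\times\R$ be the set of solution pairs with $\varphi\ne0$. By Corollary~\ref{cor:sub} these waves have their crest at the origin. Since $\varphi(0)\ge d$, the number $h=\frac\mu2-\varphi(0)$ lies in $[0,\frac12)$. We write $\cL=2u-L$ for the linearised operator.\smallskip

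\noindent\textbf{Step 1. Local continuation.} Let $h>0$ and $\omega=(2u/\mu)^{1/2}$. Then
\begin{equation}\label{fred}
\cL=\omega(\mu-L)\omega+(\omega-1)L\omega+L(\omega-1).
\end{equation}
The first term is invertible on $X$ and bounded below by a positive constant on $L^2$. The other two are compact on both spaces, since $\omega-1$ decays exponentially and $L$ is smoothing. The derivative
\begin{equation}\label{border}
(\psi,\dot\mu)\mapsto\big(\cL\psi+\dot\mu\varphi,\ \tfrac12\dot\mu-\psi(0)\big)
\end{equation}
of the map $(\varphi,\mu)\mapsto(\mu\varphi-\varphi^2-L\varphi,h)$ is therefore Fredholm of index zero on $X\times\R$.

Let $(\psi,\dot\mu)$ lie in its kernel, and put $g=\frac12\dot\mu-\psi$. Then $g(0)=0$ and $2ug-Lg=\frac12d\dot\mu$, so that $g\in C_b^\infty$. By Lemma~\ref{lem:Q}, the function $E=2ug^2-Q[g]$ satisfies
\[
E'=(2ug^2)'-2g(2ug)'=2\varphi'g^2\le0\quad\text{on }(0,\infty).
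\]
As $g$ is even, $a_s(0)=b_s(0)$, and thus $E(0)\le0$. On the other hand $E(\infty)=\frac14d\dot\mu^2\ge0$. Hence $\varphi'g^2\equiv0$. Strict monotonicity of $\varphi$ gives $g\equiv0$, so $\dot\mu=0$ and $\psi=0$. Thus \eqref{border} is an isomorphism, and $\mathcal W$ is locally an analytic curve parameterised by $h$.\smallskip

\noindent\textbf{Step 2. Compactness.} Fix a pair in $\mathcal W$ with $h=h_0>0$, as provided by \cite{ENW}. Any sequence in $\mathcal W$ with $h\le h_0$ has a subsequence converging locally uniformly to a solution with $\mu\geq1$, $S=0$ and $\varphi(0)\ge\frac12-h_0>0$. A positive constant solution has $S>0$, so the limit is a solitary wave by Theorem~\ref{thm:sol}. Then \eqref{geom} gives uniform exponential decay along the subsequence, which therefore converges in $X$. With Step 1, this shows that the local curve extends to an analytic curve $h\mapsto(\varphi^h,\mu(h))\in\mathcal W$, defined on $(0,h_0]$.\smallskip

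\noindent\textbf{Step 3. The Morse index.} By \eqref{fred}, the essential spectrum of $\cL^h$ on $L^2_{\rm even}$ lies in $(0,\infty)$. Let $n(h)$ be the number of negative eigenvalues. We claim that $n(h)\to\infty$ as $h\to0$. By Step 2, $\cL^h$ converges in norm along subsequences to the operator $\cL$ of an even wave with $u(0)=0$. It is thus enough to show that such an $\cL$ is negative definite on subspaces of any finite dimension.

Let $\psi_\delta(x)=|x|^{-3/4}$ for $\delta<|x|<\Lambda\delta$, and $\psi_\delta(x)=0$ otherwise. By Lemmas~\ref{lem:cusp} and~\ref{lem:K},
\[
\limsup_{\delta\to0}\,\langle\cL\psi_\delta,\psi_\delta\rangle\le\frac{2\log\Lambda}{\sqrt{2\pi}}\bigg(12-\int_\R\Big(1-\frac{|\log|\tau||}{\log\Lambda}\Big)_+\frac{\rd\tau}{|1-\tau|^{1/2}|\tau|^{3/4}}\bigg).
\]
As $\Lambda\to\infty$, the integral tends to
\[
2\int_0^1\tau^{-3/4}\big((1-\tau)^{-1/2}+(1+\tau)^{-1/2}\big)\,\rd\tau\ge16 .
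\]
We can therefore fix $\Lambda$ so that $\langle\cL\psi_\delta,\psi_\delta\rangle\le-1$ for all small $\delta$. For fixed $\delta$ we have $\langle\cL\psi_\delta,\psi_{\delta'}\rangle\to0$ as $\delta'\to0$, since $\|\psi_{\delta'}\|_1\to0$. A rapidly decreasing sequence of scales now proves the claim.\smallskip

\noindent\textbf{Step 4. A turning point.} By Step 1, the solutions of $\cL^h\psi+\dot\mu\varphi^h=0$ in $X\times\R$ are the multiples of the nonzero vector $(\partial_h\varphi^h,\mu'(h))$. An element $\psi=L\psi/(2u)$ of the kernel in $L^2_{\rm even}$ lies in $H^1$, and hence in $X$. So $\cL^h$ is invertible on $L^2_{\rm even}$ if $\mu'(h)\ne0$, and $n$ is constant near such $h$.

If $\mu'(h_*)=0$, then zero is a simple isolated eigenvalue with eigenfunction $\partial_h\varphi^{h_*}$. It continues to an eigenvalue $\beta(h)$ with a continuously varying eigenfunction $\psi^h$, and
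\[
\beta(h)\langle\psi^h,\partial_h\varphi^h\rangle=-\mu'(h)\langle\psi^h,\varphi^h\rangle .
\]
Both scalar products are nonzero at $h_*$, the second one because \eqref{border} is onto. So near $h_*$ the eigenvalue $\beta$ equals $\mu'$ times a continuous nonvanishing function.

Suppose that $\mu'$ does not change sign. If $\mu'\equiv0$, then $\beta\equiv0$ and $n$ is constant. Otherwise the zeros of $\mu'$ are isolated, and $n$ has the same value on both sides of each. Either case contradicts Step 3. The analytic function $\mu(h)$ thus has a strict local extremum. Every speed in a small open interval $\mathcal I$ next to the extremal value is attained at two values of $h$ with $\mu'(h)\ne0$. The corresponding waves have different heights and trivial kernel in $X$.\smallskip

\noindent\textbf{Step 5. The full kernel.} Let $\varphi$ be one of these waves, and let $\cL\psi=0$ with $\psi\in C_b$. Then $\psi=G(2\varphi\psi)$ decays exponentially by \eqref{G}. This applies in particular to $\varphi'$. The even part of $\psi$ lies in $X$ and so vanishes. After subtracting a multiple of $\varphi'$ we may assume that $\int_0^\infty\psi\,\rd x=0$. On $(0,\infty)$, both $\psi$ and $-\varphi'$ solve $2u\psi=\int_0^\infty k(\cdot,y)\psi(y)\,\rd y$. Hence $-\varphi'>0$ and
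\[
2u|\psi|\le\int_0^\infty k(\cdot,y)|\psi(y)|\,\rd y .
\]
As $k$ is symmetric, the two sides have the same integral against $-\varphi'$, so they are equal. Then $\psi$ does not change sign on $(0,\infty)$, and $\psi=0$.
\end{proof}

The two waves can be placed in any order. The flow force makes this simple to prove, since it replaces the usual computation of the interaction between neighbouring crests.

\begin{theorem}\label{thm:chaos}
Let $\mu\in\mathcal I$, let $\varphi_1,\varphi_2$ be as in Lemma~\ref{lem:two}, and let $\eta$ be as in \eqref{decay}. There are constants $\varepsilon_0,C>0$ with the following property. For every $\varepsilon\in(0,\varepsilon_0)$ and every sequence $\sigma\in\{1,2\}^\Z$ there are points $x_j$ and a smooth steady wave $\varphi$, with speed $\mu$ and flow force $\varepsilon$, such that
\begin{equation}\label{shadow}
\Big\|\varphi-\sum_{j\in\Z}\varphi_{\sigma_j}(\cdot-x_j)\Big\|_\infty\le C\varepsilon,\qquad\Big|x_{j+1}-x_j-\frac1\eta\log\frac1\varepsilon\Big|\le C .
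\end{equation}
The wave determines $\sigma$ up to a shift. It is periodic if and only if $\sigma$ is, and it has no axis of symmetry unless the reversal of $\sigma$ is a shift of $\sigma$.
\end{theorem}

\begin{proof}
We first let $\sigma$ have period $N$. For large $\ell$, choose $N$-periodic gaps $\ell_j\in[\ell,\frac32\ell]$, and put $x_0=0$ and $x_{j+1}=x_j+\ell_j$. In Steps 1--3, periodic means $x_N$-periodic for functions and $N$-periodic for sequences. All constants are independent of $N$, $\sigma$, $\ell$ and the gaps. Set
\[
W=\sum_j\varphi_{\sigma_j}(\cdot-x_j),\qquad D(x)=\min_j|x-x_j|,\qquad F(f)=\mu f-f^2-Lf ,
\]
and $\ell_*=\min_j\ell_j$. The function $-F(W)$ is the sum of all products of two different terms of $W$. All points $x_j$ except a nearest one are at distance at least $\max(\ell_*-D(x),\ell/2)$ from $x$. For large $\ell$, \eqref{decay} therefore gives
\begin{equation}\label{Wb}
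W\asymp e^{-\eta D},\qquad\mu-2W\gtrsim1,\qquad\|F(W)\|_\infty\lesssim e^{-\eta\ell_*}.
\end{equation}
Fix an odd smooth function $\chi\not\equiv0$, supported in $[-1,1]$ and nonnegative on $[0,1]$. Then $\int\chi\varphi_i'\,\rd x\ne0$ for $i=1,2$. Let $\chi_j=\chi(\cdot-x_j)$.\smallskip

\noindent\textbf{Step 1. The linear problem.} We claim that for large $\ell$ and periodic $g\in C_b$, the problem
\begin{equation}\label{lin}
(\mu-2W-L)r=g+\sum_jc_j\chi_j,\qquad\int r\chi_j\,\rd x=0\quad(j\in\Z),
\end{equation}
has a unique periodic solution $(r,(c_j))$ with $r$ continuous, and that
\[
\|r\|_\infty+\max_j|c_j|\lesssim\|g\|_\infty .
\]
As $L$ is compact on continuous periodic functions, the problem is Fredholm of index zero, and it suffices to prove the estimate.

If it fails, there are solutions with $\ell\to\infty$, $\|g\|_\infty\to0$ and $\|r\|_\infty+\max|c_j|=1$. Choose any index $j$ for each of them. Since $Lr$ is bounded in $C^{1/2}$ and $\mu-2W\gtrsim1$, there is a subsequence along which $\sigma_j=i$ is fixed, $c_j\to c$, and $r(x_j+\cdot)\to r_*$ locally uniformly. The limit satisfies
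\[
(\mu-2\varphi_i-L)r_*=c\chi,\qquad\int r_*\chi\,\rd x=0 .
\]
Integration against $\varphi_i'$ gives $c=0$, and Lemma~\ref{lem:two} then gives $r_*=0$. As the indices were arbitrary, $\max|c_j|\to0$, and $r\to0$ uniformly on $\{D\le M\}$ for each $M$. By \eqref{Wb} it follows that $\|Wr\|_\infty\to0$. Hence $r=G(2Wr+g+\sum c_j\chi_j)$ tends to zero uniformly, a contradiction.\smallskip

\noindent\textbf{Step 2. The nonlinear problem.} The equation
\begin{equation}\label{nonlin}
F(f)=\sum_jc_j\chi_j,\qquad f=W+r,
\end{equation}
together with the orthogonality conditions, is \eqref{lin} with $g=r^2-F(W)$. By the contraction principle it has, for large $\ell$, exactly one periodic solution with $r$ in a fixed small ball of $C_b$, and
\begin{equation}\label{r}
\|r\|_\infty+\max_j|c_j|\lesssim e^{-\eta\ell_*}.
\end{equation}
Since $D\le\frac34\ell$, we have $\|r\|_\infty\ll\inf W$, and so $f\asymp e^{-\eta D}$. Moreover $\mu-2f\gtrsim1$, and iteration of \eqref{nonlin} gives uniform bounds on each derivative of $f$. By compactness and uniqueness, $f$ depends continuously on the gaps in the sense of locally uniform convergence.\smallskip

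\noindent\textbf{Step 3. The choice of the gaps.} Lemma~\ref{lem:Q} gives $S[f]'=-f\,F(f)'$. So $S[f]$ equals a constant $S_j$ on $[x_j+1,x_{j+1}-1]$, and
\begin{equation}\label{jump}
S_j-S_{j-1}=-c_j\int f\chi_j'\,\rd x=c_j\Big(\int\varphi_{\sigma_j}'\chi\,\rd x+o(1)\Big)\qquad\text{as }\ell\to\infty .
\end{equation}
Let $y_j$ minimise $f$ on $[x_j,x_{j+1}]$. As $f\asymp e^{-\eta D}$, this point is within a bounded distance of the midpoint, and $f(y_j)^2\asymp e^{-\eta\ell_j}$. Lemma~\ref{lem:trough} applies at $y_j$ and gives $S_j\gtrsim f(y_j)^2$. Also $f(y_j+y)\lesssim e^{\eta|y|}f(y_j)$ for all $y$, and $\eta<\frac\pi2$. Therefore $a_s(y_j),b_s(y_j)\lesssim f(y_j)$ uniformly for $s\ge\frac\pi2$, and $S_j\lesssim f(y_j)^2$. We have shown that
\begin{equation}\label{Sj}
S_j\asymp e^{-\eta\ell_j}.
\end{equation}

Given a small $\varepsilon$, define $\ell$ by $\varepsilon=e^{-5\eta\ell/4}$. The $N$ functions $S_j-\varepsilon$ are continuous on the cube $[\ell,\frac32\ell]^N$ of gaps. By \eqref{Sj}, the $j$th one is positive on the face $\ell_j=\ell$ and negative on the face $\ell_j=\frac32\ell$. By the Poincar\'e--Miranda theorem they have a common zero. There all $c_j$ vanish by \eqref{jump}, so $\varphi=f$ is a periodic solution of \eqref{W} with flow force $\varepsilon$. The bounds \eqref{shadow} follow from \eqref{Sj} and \eqref{r}.\smallskip

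\noindent\textbf{Step 4. General sequences.} For nonperiodic $\sigma$, take periodic sequences that agree with $\sigma$ for $|j|\le n$, and let $n\to\infty$. Along a subsequence every $x_j$ converges and the waves converge locally uniformly. The limit is a smooth solution with flow force $\varepsilon$ that satisfies \eqref{shadow}.

By \eqref{shadow}, the set $\{\varphi>\frac12\varphi_1(0)\}$ consists of clusters of bounded diameter, one around each $x_j$. Their mutual distances tend to infinity as $\varepsilon\to0$, and the maximum of $\varphi$ on the $j$th cluster is $\varphi_{\sigma_j}(0)+o(1)$. For small $\varepsilon$ one can therefore read off $\sigma$ from $\varphi$, up to a shift. A translation or reflection that preserves $\varphi$ permutes the clusters, and induces a shift or a reflection that preserves $\sigma$.
\end{proof}

\noindent The periodic sequence generated by the word $112122$ is not a shift of its reversal. It gives an asymmetric periodic wave with six main crests per period, the number that also appears in \cite{Zuf}. There are uncountably many nonperiodic sequences modulo shifts, and this completes the proof of the main result.

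\begin{remark}
Such waves do not occur for $\mu$ close to $1$. By Theorem~\ref{thm:BL}, zero is the only solution of unit speed. By compactness and interpolation, all steady waves are then uniformly small in $C^3$ as $\mu\searrow1$. The centre manifold reduction in \cite[Lemma 1.1]{TWW} shows that they and their reflections solve one autonomous ordinary differential equation of second order. They are hence symmetric about every critical point, and so either solitary or periodic with one crest per period.
\end{remark}

\end{document}
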